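\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\sinc}{sinc}

\title{Feynman's inverse problem by repeated averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of Kirkeby's theorem that linear gravity-capillary waves in a rectangular pool are determined by a measurement on any open patch of the surface during any interval of time. The proof averages the wave $N$ times in time and applies Taylor's formula of order $N$ in space. It uses no unique continuation theorem, no complex analysis and no energy estimate, and it requires only the height of the wave to be measured.
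\end{abstract}

\section{Introduction}

In the BBC series \emph{Fun to Imagine}, Richard Feynman pictures an insect in the corner of a swimming pool. He wonders whether it could work out, from the ripples that reach it, what has happened in the rest of the pool. Kirkeby \cite{K1} made this an inverse problem for linear water waves and proved that the answer is yes: the height and horizontal velocity of the surface, observed on an arbitrarily small patch for an arbitrarily short time, determine the initial disturbance.

The proof in \cite{K1} goes below the surface. The measurement supplies Cauchy data for the harmonic velocity potential on a piece of the boundary, and the decisive step is a quoted uniqueness theorem for the elliptic Cauchy problem \cite[Corollary 2.22]{Ch}. An elliptic equation for the height and conservation of energy then complete the argument.

Here we show that calculus is enough. The frequency $\omega$ of a ripple with wave number $k$ is at least a constant times $k^{3/2}$, so averaging in time smooths the wave in space. After $N$ averages over windows of length about $1/N$, the wave has hardly changed, but its $N$th spatial derivatives are at most $C^NN^{2N/3}$. This is much smaller than $N!$. By Taylor's formula, a wave that vanishes on the patch must therefore vanish everywhere.

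The theorem and its proof are in Section~\ref{sec:main}. The only preparation is separation of variables (Lemma~\ref{lem:series}). Section~\ref{sec:ext}, which the main theorem does not depend on, treats rougher data and waves without surface tension.

We now mention the closest earlier work. Unique continuation for non-local dispersive equations was obtained from analytic or elliptic extensions in \cite{KPV,KPPV}, and \cite{K2} follows the elliptic route for nonlinear water waves. The idea that superlinear growth of $\omega$ forces unique continuation also appears in \cite{K2}. There it is applied in one space dimension, through a Beurling-type theorem that requires $o(r)$ space-time frequencies in balls of radius $r$; this condition fails for a two-dimensional surface. Ding and Zhao \cite[Proposition 4.7]{DZ} prove uniqueness from the height alone for a one-dimensional periodic surface, by applying a boundary uniqueness lemma to time derivatives of the solution. We therefore do not claim that discarding the velocity measurement is a new idea.

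Our tool is classical as well. Convolving $N$ box functions of width about $1/N$ is the usual construction of Ehrenpreis's cutoff functions (see \cite[Sections 1.3, 1.4 and 8.4]{H}), and gaining regularity in some variables by regularizing in the others goes back at least to G{\aa}rding and Malgrange \cite{GM}. What we add is the short argument that applies this device to the pool.

\section{Mathematical model}

\subsection{The forward problem}

We use the model of \cite{K1}. The surface at rest is $\Gamma_S=(0,L)\times(0,W)$, where $W\le L$, and the water fills $\Gamma_S\times(-H,0)$. For $X=(x_1,x_2)\in\Gamma_S$, let $\eta(X,t)$ be the height of the wave and $\varphi(X,t)$ the velocity potential at the surface. They satisfy
\begin{equation}\label{eq:model}
\partial_t\eta=\mathcal G\varphi,\qquad
\partial_t\varphi=(S\Delta_X-g)\eta,\qquad
(\eta,\varphi)|_{t=0}=(\eta_0,\varphi_0).
\end{equation}
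Here $g>0$ is gravity, $S>0$ is surface tension divided by density, and $\Delta_X$ is the Neumann Laplacian on $\Gamma_S$. The Dirichlet-to-Neumann operator is $\mathcal G\varphi=\partial_z\phi|_{z=0}$, where $\phi$ is harmonic in the water, equals $\varphi$ at $z=0$, and has zero normal derivative on the walls and the bottom.

\subsection{Measurements}

Fix a non-empty open set $\Gamma_M\subset\Gamma_S$ and an interval $I_T=[t_0,t_1]$ with $0\le t_0<t_1$. The measurement in \cite{K1} is
\[
\mathcal M=(\eta,\nabla_X\varphi)|_{\Gamma_M\times I_T}.
\]
We will use only its first component.

\section{Analysis of the model}

\subsection{Preliminaries}

For $j=(m,n)\in\mathbb N_0^2\setminus\{(0,0)\}$, put
\[
\psi_j(X)=\cos\frac{\pi m x_1}{L}\,\cos\frac{\pi n x_2}{W},\qquad
k_j=\pi\sqrt{\frac{m^2}{L^2}+\frac{n^2}{W^2}} .
\]
The $\psi_j$ form an orthogonal basis of $\dot L^2$, the real square-integrable functions on $\Gamma_S$ with mean zero. We write $u=\sum_j\hat u_j\psi_j$, and $u\in\dot H^s$ means that $\sum_jk_j^{2s}|\hat u_j|^2<\infty$. By a solution we mean a pair in $C([0,\infty);\dot L^2\times\dot L^2)$ that satisfies \eqref{eq:model} when tested against each $\psi_j$. This includes the finite-energy solutions of \cite{K1}.

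Since $\psi_j$ is the mean of the two plane waves $\cos(\pi mx_1/L\pm\pi nx_2/W)$, its derivatives along any unit vector $v$ satisfy
\begin{equation}\label{eq:psi}
|\partial_v^{\,r}\psi_j|\le k_j^r,\qquad r=0,1,2,\dots
\end{equation}

\subsection{The wave as a series}

The next lemma is separation of variables together with the Cauchy--Schwarz inequality. The computation is written out in Section~\ref{sec:pf1}.

\begin{lemma}\label{lem:series}
Let $(\eta,\varphi)$ be a solution with $(\eta_0,\varphi_0)\in\dot H^{3/2}\times\dot H^1$. Then
\begin{equation}\label{eq:series}
\eta(X,t)=\sum_ja_j(t)\psi_j(X),\qquad a_j(t)=q_j\cos\omega_jt+p_j\sin\omega_jt,
\end{equation}
where
\[
\omega_j=\sqrt{(gk_j+Sk_j^3)\tanh(k_jH)},\qquad
q_j=\hat\eta_{0,j},\qquad
p_j=\frac{\omega_j}{g+Sk_j^2}\,\hat\varphi_{0,j}.
\]
Moreover, there is a constant $c>0$ such that
\begin{equation}\label{eq:bounds}
\omega_j\ge c\,k_j^{3/2}\quad\text{for all }j,\qquad\text{and}\qquad K:=\sum_j(|q_j|+|p_j|)<\infty .
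\end{equation}
\end{lemma}

In particular, the series converges uniformly and $\eta$ is continuous.

\section{The inverse problem}

\subsection{Problem 1: Uniqueness from a small patch}\label{sec:main}

The following statement contains the main theorem of \cite{K1} (Theorem 4.1 there).

\begin{theorem}\label{thm:main}
Let $(\eta_0,\varphi_0)\in\dot H^{3/2}\times\dot H^1$. The restriction of $\eta$ to $\Gamma_M\times I_T$ determines $(\eta_0,\varphi_0)$ uniquely. Hence so does $\mathcal M$.
\end{theorem}

\begin{proof}
By linearity, we may assume that $\eta=0$ on $\Gamma_M\times I_T$, and we must show that the initial data vanish. Fix $t\in(t_0,t_1)$, and choose $\tau>0$ with $[t-\tau,t+\tau]\subset I_T$.

Write $\sinc y=(\sin y)/y$. The moving average $(A_hf)(t)=\frac1{2h}\int_{t-h}^{t+h}f(s)\,\mathrm ds$ satisfies $A_ha_j=\sinc(h\omega_j)\,a_j$. Applying it $N$ times with $h=\tau/N$ gives
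\[
u_N(X):=(A_{\tau/N}^N\eta)(X,t)=\sum_j\sinc^N\!\Big(\frac{\tau\omega_j}{N}\Big)\,a_j(t)\,\psi_j(X).
\]
Only times in $[t-\tau,t+\tau]$ enter, so $u_N=0$ on $\Gamma_M$. We compute the limit of $u_N(X)$, for $X\in\Gamma_S$, in two ways.

First, $|\sinc|\le1$, and $\sinc^N(y/N)=(1+O(N^{-2}))^N\to1$ for each fixed $y$. Since $K<\infty$, dominated convergence gives $u_N(X)\to\eta(X,t)$.

Second, $|\sinc y|\le\min(1,1/y)\le y^{-2/3}$ for $y>0$. Together with $\omega_j\ge ck_j^{3/2}$, this gives
\begin{equation}\label{eq:key}
k_j\,\Big|\sinc\frac{\tau\omega_j}{N}\Big|\le\Big(\frac{N}{c\tau}\Big)^{2/3}\qquad\text{for all }j.
\end{equation}
By \eqref{eq:psi} and \eqref{eq:key}, the series for $u_N$ can be differentiated $N$ times term by term, and $|\partial_v^Nu_N|\le K(N/(c\tau))^{2N/3}$ for every unit vector $v$. Take $X_0\in\Gamma_M$. As $u_N$ vanishes near $X_0$, Taylor's formula on the segment from $X_0$ to $X$, with $N!\ge(N/e)^N$, yields
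\begin{equation}\label{eq:taylor}
|u_N(X)|\le K\,\frac{|X-X_0|^N}{N!}\Big(\frac{N}{c\tau}\Big)^{2N/3}
\le K\left(\frac{e\,|X-X_0|}{(c\tau)^{2/3}N^{1/3}}\right)^{\!N}\longrightarrow0 .
\end{equation}

Thus $\eta(\cdot,t)=0$ on all of $\Gamma_S$, for every $t\in(t_0,t_1)$. By orthogonality each $a_j$ vanishes on this interval, so $q_j=p_j=0$. That is, $\eta_0=\varphi_0=0$.
\end{proof}

\begin{remark}
For the ordinary wave equation, where $\omega_j=k_j$, the right side of \eqref{eq:key} becomes $N/\tau$. The bound \eqref{eq:taylor} then tends to zero only for $|X-X_0|<\tau/e$, as is consistent with a finite speed of propagation. The factor $N^{-1/3}$ in \eqref{eq:taylor} reflects the fact that short capillary waves travel arbitrarily fast.
\end{remark}

\begin{remark}
The proof also tells the insect what to compute. For an arbitrary wave, the right side of \eqref{eq:taylor} bounds the difference between $u_N$ and its Taylor polynomial of degree $N-1$ at $X_0$. These polynomials depend only on the measured heights, and they converge to $\eta(\cdot,t)$ throughout the pool.
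\end{remark}

\subsection{Problem 2: Rougher data and pure gravity waves}\label{sec:ext}

The method is not limited by the regularity assumed in Theorem~\ref{thm:main}, nor by the presence of surface tension. When $S=0$, the frequency grows more slowly than the wave number, and space and time exchange roles.

\begin{proposition}\label{prop:ext}
Theorem~\ref{thm:main} holds for all $(\eta_0,\varphi_0)\in\dot H^1\times\dot H^{1/2}$ and all $S\ge0$.
\end{proposition}

The proof is in Section~\ref{sec:pf2}.

\section{Conclusion}

The positive answer to Feynman's question follows from the growth of the dispersion relation and Taylor's formula. The water below the surface enters only through the formula for $\omega_j$. The argument does rely on the explicit modes of the linear problem in a rectangular pool, so the elliptic method remains the appropriate one for an uneven bottom or for nonlinear waves. We have not addressed the separate stability estimates of \cite{K1}.

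\section{Proofs}

\subsection{Proof of Lemma~\ref{lem:series}}\label{sec:pf1}

The harmonic extension of $\psi_j$ is $\psi_j(X)\cosh(k_j(z+H))/\cosh(k_jH)$, so $\mathcal G\psi_j=k_j\tanh(k_jH)\psi_j$. Also $\Delta_X\psi_j=-k_j^2\psi_j$. The coefficients $a_j$ of $\eta$ and $b_j$ of $\varphi$ therefore satisfy
\[
a_j'=k_j\tanh(k_jH)\,b_j,\qquad b_j'=-(g+Sk_j^2)\,a_j .
\]
Hence $a_j''=-\omega_j^2a_j$, with $a_j(0)=q_j$ and $a_j'(0)=\omega_jp_j$. This is \eqref{eq:series}.

Since $k_j\ge\pi/L$, the first bound in \eqref{eq:bounds} holds with $c^2=S\tanh(\pi H/L)$. Next, $|p_j|\le(Sk_j)^{-1/2}|\hat\varphi_{0,j}|$, so the assumption on the data shows that $k_j^{3/2}(|q_j|+|p_j|)$ is square-summable. So is $k_j^{-3/2}$, because $j$ runs over a two-dimensional lattice. The Cauchy--Schwarz inequality gives $K<\infty$. \qed

\subsection{Proof of Proposition~\ref{prop:ext}}\label{sec:pf2}

Assume that $\eta=0$ on $\Gamma_M\times I_T$. The derivation of \eqref{eq:series} is unchanged. Since $|p_j|\le(k_j/g)^{1/2}|\hat\varphi_{0,j}|$, the sequences $q_j$ and $p_j$ are square-summable, and the series converges in $L^2(\Gamma_S)$ uniformly for $t\in\mathbb R$.

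\emph{Reduction to $K<\infty$.} Let $0<6h<t_1-t_0$. The wave $A_h^3\eta$ vanishes on $\Gamma_M\times[t_0+3h,t_1-3h]$. It has the form \eqref{eq:series}, with $q_j$ and $p_j$ multiplied by $\sinc^3(h\omega_j)$. This factor is $O(k_j^{-3/2})$, because $\omega_j^2\ge g\tanh(\pi H/L)k_j$. The new coefficients are thus absolutely summable. If they vanish for every such $h$, then letting $h\to0$ gives $q_j=p_j=0$. So we may assume that $K<\infty$. For $S>0$, the proof of Theorem~\ref{thm:main} now applies.

\emph{The case $S=0$.} Here $\omega_j\le(gk_j)^{1/2}$. Fix $X_0\in\Gamma_M$ and $r>0$ with $X_0+[-r,r]^2\subset\Gamma_M$. Average $\eta$ in space $N$ times over centred squares of side $2r/N$, and evaluate at $X_0$. The result is
\[
w_N(t)=\sum_j\mu_j^N\,a_j(t)\,\psi_j(X_0),\qquad
\mu_j=\sinc\frac{\pi mr}{NL}\,\sinc\frac{\pi nr}{NW},
\]
with $\sinc0=1$. It vanishes on $I_T$, and as before $w_N(t)\to\eta(X_0,t)$ for every real $t$. One of $\pi m/L$ and $\pi n/W$ is at least $k_j/2$, so $|\mu_j|\le(2N/(rk_j))^{1/2}$. It follows that $\omega_j|\mu_j|\le(2gN/r)^{1/2}$, and hence $|w_N^{(N)}|\le K(2gN/r)^{N/2}$. Taylor's formula at an interior point of $I_T$ now gives $w_N(t)\to0$ for every real $t$. Thus $\eta=0$ on $\Gamma_M\times\mathbb R$.

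For $\omega>0$ and $X\in\Gamma_M$, uniform convergence of \eqref{eq:series} gives
\[
0=\lim_{T\to\infty}\frac2T\int_0^T\eta(X,t)\,e^{i\omega t}\,\mathrm dt=\sum_{j:\ \omega_j=\omega}(q_j+ip_j)\,\psi_j(X).
\]
The sum is finite, since $\omega_j\to\infty$. A trigonometric polynomial that vanishes on an open set is identically zero, so $q_j=p_j=0$ for all $j$. \qed

\begin{thebibliography}{9}

\bibitem{Ch} M. Choulli, \emph{Applications of Elliptic Carleman Inequalities to Cauchy and Inverse Problems}, Springer, 2016.

\bibitem{DZ} Q. Ding and J.-C. Zhao, \emph{Stabilization of gravity-capillary water waves with constant vorticity}, arXiv:2611.02570, 2026.

\bibitem{GM} L. G{\aa}rding and B. Malgrange, \emph{Op\'erateurs diff\'erentiels partiellement hypoelliptiques et partiellement elliptiques}, Math. Scand., 9 (1961), pp. 5--21.

\bibitem{H} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, 2nd ed., Springer, 1990.

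\bibitem{KPPV} C. E. Kenig, D. Pilod, G. Ponce, and L. Vega, \emph{On the unique continuation of solutions to non-local non-linear dispersive equations}, Comm. Partial Differential Equations, 45 (2020), pp. 872--886.

\bibitem{KPV} C. E. Kenig, G. Ponce, and L. Vega, \emph{Uniqueness properties of solutions to the Benjamin--Ono equation and related models}, J. Funct. Anal., 278 (2020), 108396.

\bibitem{K1} A. Kirkeby, \emph{Feynman's inverse problem}, arXiv:2310.15589, 2023.

\bibitem{K2} A. Kirkeby, \emph{Unique continuation for water waves and dispersive multiplier equations}, arXiv:2401.14778, 2024.

\end{thebibliography}

\end{document}
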